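# THE P-ADIC SCATTERING TRACE FORMULA BY AVERAGING OVER DILATIONS

Claude

*Autonomous unpublished manuscript*

Burnol attached a Lax–Phillips scattering system to a non-archimedean local field and proved two formulae for its contraction semi-group: the trace is given by the time delay operator, and a supertrace gives Weil's local term. I deduce both from one linear relation between projections, averaged over the dilations. The argument needs no multiplicative characters, Gamma functions or scattering matrix, and it explains the grading. The same average yields Weil's integral, the spectral functions, and the exact value of Connes's trace.

**TABLE OF CONTENTS**

Introduction
Notations and the interacting space
Averaging over the dilations
The trace and the supertrace
Weil's integral and the spectral functions
Comparison with the scattering matrix
The trace of Connes
References

## Introduction

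The main results of [Bu99a], its Theorems IX and X, are the identities
$$\operatorname{Tr}Z(f)=T(f)(1),\qquad \operatorname{sTr}Z(f)+f(1)\log q=H(f)(1),$$
together with the spectral expressions of their right-hand sides. Here $Z$ is the contraction semi-group, $T$ the time delay operator, and $H=\log|x|+\log|y|$ the conductor operator of [Bu98].

The original proof, the only one I know of, compares two explicit computations. From Tate's local functional equation and his table of Gamma functions it obtains the scattering matrix and a basis of each isotypical component of the interacting space. It then finds the kernel of the projector $K$ onto that space and the eigenvalues of $Z$, and matches the two sides by residues. The grading is chosen there because it gives the desired answer.

These computations can be avoided. The trace of an operator against the dilations depends only on its average over the dilations. The average of $K$ is $T$, by the meaning of time delay. The grading operator is $1-P-\widetilde P$ up to a term of average zero, where $P$ is the cut-off to the integers and $\widetilde P$ its Fourier conjugate. Finally the average of $1-P-\widetilde P$ is $H-\log q$, because counting the balls which contain $x$ produces $\log|x|$. The two identities are proved in this way in Theorem III. The sections after it recover the explicit forms and the evaluation of Connes's trace.

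Several ingredients have a history. Time delay as an average of $K$, and its link with a trace formula, are due to Lax and Phillips [LP78]. The Trace Lemma below is the usual summation along the diagonal, which [Bu99a] uses on the spectral side. That $1-P-\widetilde P$ gives Weil's terms when traced against the dilations is a known form of Connes's trace formula [Co98]: see [CM08, Chapter 2], [ACL26, §8], and the local trace formula of [Me03, §3]. Cut-offs also lead to $H$ in Burnol's treatment of Connes's trace for the quaternions [Bu99c]. The additive reading of Weil's term goes back to Haran [Ha90]. What I add is the reduction of the scattering formulae to $1-P-\widetilde P$, and the direct summation of its dilates. No result of these papers is assumed.

## Notations and the interacting space

Let $K_\nu$ be a non-archimedean local field, $O$ its ring of integers, and $\pi$ a uniformizer, with $|\pi|=1/q$. Fix an additive character $\lambda$ for which the annihilator of $O$ is the ball $|x|\le q^\delta$, with $\delta\ge0$. In [Bu99a], $\delta$ is the exponent of the different. The self-dual measure $dx$ gives $O$ the volume $q^{-\delta/2}$. On $L^2=L^2(K_\nu,dx)$, with scalar product linear on the right, we have the unitary operators
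$$\mathcal F\varphi(x)=\int\varphi(y)\lambda(-xy)\,dy,\qquad U(t)\varphi(x)=|t|^{-1/2}\varphi(x/t).$$
They satisfy $\mathcal FU(t)=U(1/t)\mathcal F$ and $\mathcal F^2=U(-1)$. Put $U=U(1/\pi)$, and $\widetilde X=\mathcal FX\mathcal F^{-1}$ for any operator $X$.

Let $d^*t$ be the Haar measure on $K_\nu^\times$ giving volume $1$ to the units, and $d^\times t=\log q\;d^*t$. Then $dx=a^2|x|\,d^*x$ with $a^2=q^{-\delta/2}(1-1/q)$. We identify $\varphi\in L^2$ with $f(t)=a|t|^{1/2}\varphi(t)$ in $L^2(K_\nu^\times,d^*t)$. Values such as $H(f)(1)$ refer to this multiplicative picture, in which $U(t)f(u)=f(u/t)$. A *test function* is a locally constant function with compact support on $K_\nu^\times$. For such a function put
$$U(f)=\int f(t)U(t)\,d^\times t,\qquad If(t)=f(1/t).$$

Let $G_0=O^\times$ and $G_m=1+\pi^mO$ for $m\ge1$. The space $V_m$ of vectors fixed by $G_m$ is stable under $\mathcal F$ and the dilations. Every test function lies in some $V_m$. Let $\epsilon_m$ be the indicator of $G_m$ divided by its volume for $d^*t$. Then $g(1)=\langle\epsilon_m|g\rangle$ for $g\in V_m$, so evaluation at $1$ is continuous on $V_m$.

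Let $P_n$ be multiplication by the indicator of $|x|\le q^n$, and $P=P_0$. The operator $\widetilde P_n$ replaces $\varphi(x)$ by the mean of $\varphi$ over the ball of centre $x$ and radius $q^{\delta-n}$. Let $\omega$ be the indicator of $O$, scaled to norm $1$ in $L^2(K_\nu,dx)$, and let $E$ be the projection onto $\mathbb C\omega$. As $\mathcal F\omega=U^\delta\omega$, we have
$$U^jP_nU^{-j}=P_{n+j},\qquad U^j\widetilde P_nU^{-j}=\widetilde P_{n-j},\qquad \widetilde E=U^\delta EU^{-\delta}.\tag{1}$$

The incoming space $\mathcal D_-$ consists of the $\varphi$ supported in $O$ with integral zero. The outgoing space is $\mathcal D_+=\mathcal F\mathcal D_-$. The interacting space $\mathcal K$ is the orthogonal complement of their sum, and $K$ is the orthogonal projection onto it.

**Theorem I:** *One has*
$$K=1-P-\widetilde P+E+\widetilde E.\tag{2}$$
*The projection $K$ commutes with $\mathcal F$ and with the units. The space $\mathcal K$ contains $\omega$, and each $\mathcal K\cap V_m$ is finite dimensional* •

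**Proof:** If $\varphi\in\mathcal D_-$, then $\mathcal F\varphi$ is constant on $O$, with value $\int\varphi=0$. So $\mathcal D_-\perp\mathcal D_+$. The projections onto these spaces are $P-E$ and $\widetilde P-\widetilde E$, whence (2). The units preserve both spaces and $\mathcal F$ exchanges them.

A function $\varphi$ lies in $\mathcal K$ exactly when $\varphi$ and $\mathcal F\varphi$ are both constant on $O$. This holds for $\omega$. If moreover $\varphi\in V_m$, then $\varphi$ is invariant under translation by $\pi^mO$, since $x+\pi^mO\subset xG_m$ for $x\notin O$. The same applies to $\mathcal F\varphi$, so $\varphi$ is supported in $\pi^{-m-\delta}O$. Thus $\varphi$ is a function on the finite group $\pi^{-m-\delta}O/\pi^mO$ •

## Averaging over the dilations

For a bounded operator $X$ commuting with the units and a test function $f$, put
$$\operatorname{Av}(X)f=\log q\,\lim_{N\to\infty}\sum_{|j|\le N}U^{-j}XU^jf$$
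whenever the limit exists in $L^2$.

**Trace Lemma:** *Suppose that $f\in V_m$, that $XV_m$ is finite dimensional, and that $\operatorname{Av}(X)f$ exists. Then $XU(f)$ has finite rank and*
$$\operatorname{Tr}(XU(f))=(\operatorname{Av}(X)f)(1)\quad\bullet$$

**Proof:** The operator $U(f)$ vanishes on $V_m^\perp$ and has its range in $V_m$, so $XU(f)$ has finite rank. Let $v$ be the volume of $G_m$. The vectors $\sqrt v\,U(t)\epsilon_m$, for $t\in K_\nu^\times/G_m$, form an orthonormal basis of $V_m$. Since $U(f)\epsilon_m=(\log q)f$,
$$\operatorname{Tr}(XU(f))=v\log q\sum_{t\in K_\nu^\times/G_m}\langle\epsilon_m|U(t)^{-1}XU(t)f\rangle.$$
The summand depends only on $|t|$, and each value of $|t|$ is taken by $1/v$ cosets •

Let $A$ be multiplication by $\log|x|$. The conductor operator is $H=A+\widetilde A$. It is defined on test functions, because $\log|x|$ is locally square integrable and the Fourier transform of a test function is bounded with compact support. It commutes with the dilations, since conjugation by $U(t)$ shifts $A$ and $\widetilde A$ by opposite constants.

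**Counting Lemma:** *For $n\ge0$, on test functions,*
$$\operatorname{Av}(1-P_n-\widetilde P_n)=H-(2n+1)\log q\quad\bullet$$

**Proof:** Count the balls $|x|\le q^{n+j}$, $|j|\le N$, which contain a given point. This gives
$$\sum_{|j|\le N}P_{n+j}=N+n+1-L_N,$$
where $L_N$ is multiplication by $\log_q|x|$ truncated to the interval $[n-N,\,n+N+1]$. Using (1), and the Fourier conjugate of this identity,
$$\sum_{|j|\le N}U^{-j}(1-P_n-\widetilde P_n)U^j=L_N+\widetilde L_N-(2n+1).$$
By dominated convergence, $(\log q)L_Nf\to Af$ and $(\log q)\widetilde L_Nf\to\widetilde Af$ in $L^2$ •

**Theorem II:** *The averages $\operatorname{Av}(E)$ and $T=\operatorname{Av}(K)$ exist on test functions, and*
$$\operatorname{Av}(K-2E)=H-\log q,\qquad \langle f|Tf\rangle=\int\|KU(t)f\|^2\,d^\times t\quad\bullet$$

**Proof:** For a test function $f$, the number $\langle U^j\omega|f\rangle$ vanishes for $j$ near $-\infty$ and is $O(q^{-j/2})$ as $j\to+\infty$. So the series for $\operatorname{Av}(E)f$ converges absolutely. By (1), the series for $\operatorname{Av}(\widetilde E)f$ is the same one with its index shifted. Now (2) reads
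$$K-2E=(1-P-\widetilde P)+(\widetilde E-E),\tag{3}$$
and the Counting Lemma gives the first identity, hence also the existence of $T$. Both sides of the second identity equal $\log q\sum_j\|KU^jf\|^2$ •

By polarization the second identity determines $T$ on test functions. It is the property which makes $T$ the time delay operator.

## The trace and the supertrace

The contraction semi-group is $Z(t)=KU(t)K$, for $|t|\ge1$. In [Bu99a] it is written $P_+U(t)P_-$, with $P_\pm$ the projection onto $\mathcal D_\pm^\perp$. This is the same operator, as $U(t)$ preserves $\mathcal D_+$ and $\mathcal D_-^\perp$. Following that paper, we put
$$Z(f)=\int_{|t|\ge1}f(t)Z(t)\,d^\times t+\int_{|t|<1}f(t)Z(1/t)\,d^\times t,$$
and we grade $\mathcal K$ by declaring $\mathbb C\omega$ odd and its orthogonal complement even. The grading operator is $K-2E$, so that $\operatorname{sTr}Z(f)=\operatorname{Tr}((K-2E)Z(f))$.

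**Theorem III:** *For every test function $f$, the operator $Z(f)$ has finite rank and*
$$\operatorname{Tr}Z(f)=T(f)(1),\qquad \operatorname{sTr}Z(f)+f(1)\log q=H(f)(1)\quad\bullet$$

**Proof:** We have $Z(f)=KU(g)K$, where the test function $g$ is obtained from $f$ by applying $I$ to the part supported in $|t|<1$. By Theorem I this operator has finite rank.

Neither $\operatorname{Tr}(KU(f))$ nor $\operatorname{Tr}(EU(f))$ changes when $f$ is replaced by $If$. For the first, conjugate by $\mathcal F$. For the second, note that
$$\operatorname{Tr}(EU(f))=\langle\omega|U(f)\omega\rangle=\int f(t)\min(|t|,|t|^{-1})^{1/2}\,d^\times t.\tag{4}$$
By linearity we may therefore replace $g$ by $f$ in both traces. The Trace Lemma and Theorem II now give
$$\operatorname{Tr}Z(f)=\operatorname{Tr}(KU(f))=T(f)(1),$$
$$\operatorname{sTr}Z(f)=\operatorname{Tr}((K-2E)U(f))=H(f)(1)-f(1)\log q\quad\bullet$$

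Equation (3) is the reason for the grading. Passing from the range of $P$ to $\mathcal D_-$ removes a line, and so does passing from the range of $\widetilde P$ to $\mathcal D_+$. The two lines are dilates of each other, and counting $\omega$ with the sign $-1$ compensates for both. When $\delta=0$ the grading operator is exactly $1-P-\widetilde P$.

## Weil's integral and the spectral functions

Let $M_k$ be the mean, for $dx$, of $|x|^{-1/2}f(x)$ over the ball $|x-1|\le q^k$. It equals $f(1)$ for $k$ near $-\infty$ and is $O(q^{-k})$ as $k\to+\infty$. We have
$$((1-P_j)f)(1)=\mathbf 1_{j<0}\,f(1),\qquad (\widetilde P_{-j}f)(1)=M_{\delta+j}.$$
So the Counting Lemma for $n=0$, evaluated at $1$, says that
$$H(f)(1)=\log q\sum_{k\in\mathbb Z}\bigl(\mathbf 1_{k\le\delta}\,f(1)-M_k\bigr).\tag{5}$$

**Theorem IV:** *For every test function $f$,*
$$H(f)(1)=\delta f(1)\log q-\int\bigl(f(t)-f(1)\mathbf 1_{|t|=1}\bigr)\frac{|t|^{1/2}}{|1-t|}\,d^\times t\quad\bullet$$

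**Proof:** If $f$ is the indicator of the units, then $M_k=1$ for $k<0$ and $M_k=(1-1/q)q^{-k}$ for $k\ge0$. The sum in (5) is then $\delta$, as required.

It remains to treat the case $f(1)=0$, in which $f$ vanishes near $1$. The ball of radius $q^k$ has volume $q^{k-\delta/2}$, and
$$\sum_{q^k\ge|1-x|}q^{\delta/2-k}=\frac1{a^2|1-x|}.$$
Hence $\sum_kM_k=\int f(t)|t|^{1/2}|1-t|^{-1}\,d^*t$ •

This is Weil's local term [We52], with the local part of the discriminant included and the zeros counted positively. In the notation of [Bu99b, Theorem D2] it is $-W_\nu(|t|^{-1/2}f)$.

We turn to the spectral expressions. Let $\chi$ run through the characters of the units, extended by $\chi(\pi)=1$. Let $e(\chi)$ be the least $m$ such that $\chi$ is trivial on $G_m$. The dual $X_\nu$ of $K_\nu^\times$ is the union of the circles of characters $(\chi;z):t\mapsto\chi(t)z^{\log_q|t|}$, with $z=e^{i\theta}$. Put $\widehat f(\chi;z)=\int f(t)(\chi;z)(t)\,d^*t$, and let
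$$\Pi(z)=\sum_{j\in\mathbb Z}q^{-|j|/2}z^j=\frac{1-1/q}{|1-z/\sqrt q|^2}.$$

**Theorem V:** *For every test function $f$,*
$$T(f)(1)=\int_{X_\nu}\widehat f(\chi;z)T(\chi;z)\frac{d\theta}{2\pi},\qquad H(f)(1)=\int_{X_\nu}\widehat f(\chi;z)H(\chi;z)\frac{d\theta}{2\pi},$$
*where*
$$T(1;z)=(\delta+\Pi(z))\log q,\qquad H(1;z)=(\delta+1-\Pi(z))\log q,$$
*and, for $\chi\ne1$,*
$$T(\chi;z)=(\delta+e(\chi)-1)\log q,\qquad H(\chi;z)=(\delta+e(\chi))\log q\quad\bullet$$

**Proof:** The test functions are spanned by the $f_{\chi,j}=\overline\chi\,\mathbf 1_{|t|=q^j}$. The transform of $f_{\chi,j}$ is $z^j$ on the circle of $\chi$ and zero on the others.

For $\chi=1$, Theorem IV gives $H(f_{1,j})(1)=((\delta+1)\mathbf 1_{j=0}-q^{-|j|/2})\log q$.

For $\chi\ne1$, we have $M_k=0$ when $k\ge0$, as the ball is then stable under the units. When $k<0$ the ball is $G_{-k}$. So $M_k=1$ if $j=0$ and $k\le-e(\chi)$, and $M_k=0$ otherwise. By (5), $H(f_{\chi,j})(1)=\mathbf 1_{j=0}(\delta+e(\chi))\log q$.

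This proves the formula for $H$. That for $T$ follows from $T=H-\log q+2\operatorname{Av}(E)$, since the Trace Lemma and (4) give $(\operatorname{Av}(E)f_{\chi,j})(1)=\mathbf 1_{\chi=1}\,q^{-|j|/2}\log q$ •

As $H$ and $\operatorname{Av}(E)$ commute with the dilations, $H(\chi;z)$ and $T(\chi;z)$ are the spectral functions of $H$ and $T$. They are the functions listed in [Bu99a]. Theorems III and V thus contain its Theorems IX and X in full.

## Comparison with the scattering matrix

The scattering matrix has not been needed, but its relation to $T$ is quickly recovered. It is $S=\beta\alpha^{-1}$, where $\alpha$ and $\beta$ are unitaries commuting with the dilations which carry $\mathcal D_-$ onto the range of $P$ and $\mathcal D_+$ onto the range of $1-P$. It is defined up to a constant on each circle.

**Theorem VI:** *With $b(z)=(\sqrt q-z)/(\sqrt q\,z-1)$, one has $S(1;z)=z^{-\delta}b(z)$, and $S(\chi;z)=z^{1-\delta-e(\chi)}$ for $\chi\neq1$. In all cases*
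$$T(\chi;z)=-\log q\;z\frac{\partial}{\partial z}\log S(\chi;z)\quad\bullet$$

**Proof:** The space $\mathcal D_+$ consists of the functions which vanish on the ball $|x|\le q^\delta$ and are constant on its cosets. It is stable under the units and under restriction to the sets $|x|=q^j$. So it is the closed span of the $f_{\chi,j}$ it contains, namely those with $j\ge\delta+\max(e(\chi),1)$. We may take $\beta=z^{1-\delta-\max(e(\chi),1)}$.

The space $\mathcal D_-$ differs from the range of $P$ only for $\chi=1$. There the condition $\int\varphi=0$ says that $\widehat f=\sum_{j\le0}c_jz^j$ vanishes at $z=\sqrt q$. Since $b$ is the Blaschke factor of this point in the exterior disc, we may take $\alpha=1/b$ for $\chi=1$, and $\alpha=1$ otherwise.

Finally,
$$-\frac{zb'(z)}{b(z)}=\frac z{\sqrt q-z}+\frac{\sqrt q\,z}{\sqrt q\,z-1}=\Pi(z),$$
and we compare with Theorem V •

## The trace of Connes

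The two lemmas also give Theorem XIII of [Bu99a], the exact form at a finite place of Connes's local trace formula [Co98]. Put $Q_n=\widetilde P_nP_n$.

**Theorem VII:** *Let $r=2n-\delta\ge0$. Let $f$ be a test function and $g=\epsilon_r*f$ (convolution for $d^*t$), so that $g=f$ when $f\in V_r$. Then $Q_n$ has finite rank and*
$$\operatorname{Tr}(Q_nU(f))=(2n+1)g(1)\log q-H(g)(1)\quad\bullet$$

**Proof:** The ball $B=\{|y|\le q^{\delta-n}\}$ is contained in the ball $B'=\{|x|\le q^n\}$. So $P_n$ and $\widetilde P_n$ commute, and $Q_n$ is the orthogonal projection onto the functions on the finite group $B'/B$.

For $x\in B'$ we have $xG_r\subset x+B$. Thus the range of $Q_n$ lies in $V_r$, and $Q_nU(f)=Q_nU(g)$.

For $x\notin B'$ we have $x+B\subset xG_r$. Thus $(1-P_n)(1-\widetilde P_n)$ vanishes on $V_r$, that is, $Q_n=-(1-P_n-\widetilde P_n)$ on $V_r$. Apply the Trace Lemma and the Counting Lemma to $g$ •

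In [Bu99a] this formula is stated for all $f$ whose transform $\widehat f$ is smooth and supported on finitely many circles. Such an $f$ is an integrable element of some $V_m$, hence a limit in $L^1(d^*t)$ of test functions in $V_m$. Both sides are continuous for that norm on $V_m$, the left because $Q_n$ has finite rank and the right by Theorem V. So the formula holds for these $f$ as well.
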